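\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Symmetry breaking for Chladni plates]{Symmetry breaking and stability in the isoperimetric problem for Chladni plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Szeg\H{o}--Weinberger inequality is false in general for free plates without tension. For an explicit interval of physically admissible Poisson ratios, containing $-1/3$, there are analytic convex plates, arbitrarily close to a disk, whose fundamental tone is higher than that of the disk of the same area. These plates have rotational symmetry of order three. Under rotational symmetry of any other order we prove that the disk is the unique maximizer. If the Poisson ratio is at least $-1/4$, it is also the unique maximizer among all plates of small Fraenkel asymmetry. Both positive results are quantitative, with the sharp exponent.
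\end{abstract}

\maketitle

\section{Introduction}

For the classical vibration problems, the ball is the extremal shape for the fundamental tone at given volume. It minimizes the tone of a fixed membrane, by the Faber--Krahn inequality, and maximizes that of a free membrane, by the theorems of Szeg\H{o} \cite{szego} and Weinberger \cite{weinberger}. It also minimizes the tone of a clamped plate: see \cite{nadirashvili,ab95} for dimensions two and three, and the recent preprints \cite{dsz1,dsz2,suragan} for higher dimensions.

This paper concerns the remaining case, the free plate. On a bounded Lipschitz domain $\Omega\subset\mathbb R^2$, its vibrations are governed by
\begin{equation}\label{pde}
\begin{cases}
\Delta^2u-\tau\Delta u=\lambda u&\text{in }\Omega,\\
(1-\sigma)\frac{\partial^2u}{\partial\nu^2}+\sigma\Delta u=0&\text{on }\partial\Omega,\\
\tau\frac{\partial u}{\partial\nu}-(1-\sigma)\,{\rm div}_{\partial\Omega}(D^2u\,\nu)_{\partial\Omega}-\frac{\partial\Delta u}{\partial\nu}=0&\text{on }\partial\Omega,
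\end{cases}
\end{equation}
where $\tau\ge0$ is the tension and $\sigma\in(-1,1)$ is the Poisson ratio. Isotropic materials correspond to $-1<\sigma\le1/2$.

For $\tau>0$, Chasman proved that the ball maximizes the first positive eigenvalue when $\sigma=0$ \cite{chasman}, and for a range of other parameters \cite{chasman2}. Buoso, Chasman and Provenzano \cite{bcp} obtained the sharp quantitative form of her inequality, following the work of Brasco and Pratelli \cite{bp} on membranes. See also \cite{harmonic} for harmonic means of eigenvalues. These results concern modes which owe their frequency to the tension, and which become rigid motions as $\tau\to0$.

We take $\tau=0$, which is the plate of Chladni's experiments. The spectrum is then
\[
0=\lambda_1(\Omega)=\lambda_2(\Omega)=\lambda_3(\Omega)<\lambda_4(\Omega)\le\lambda_5(\Omega)\le\cdots,
\]
and the fundamental tone is $\lambda_4(\Omega)$. If $\Omega^*$ denotes a disk with the same area as $\Omega$, all the results above suggest that
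\begin{equation}\label{conj}
\lambda_4(\Omega)\le\lambda_4(\Omega^*).
\end{equation}
So does the criticality of balls for symmetric functions of the eigenvalues \cite{buoso}. However, Weinberger's argument does not apply. It would require two trial functions to be orthogonal to three affine functions, while the choice of the origin supplies only two parameters.

Our main result, Theorem~\ref{failure}, shows that this obstruction is real: \emph{inequality \eqref{conj} fails for $-7/20\le\sigma\le-1/3$, even among convex domains close to the disk}. To our knowledge, no planar counterexample was previously known. The closest phenomenon we are aware of was found by Henrot, Lemenant and Privat \cite{hlp} for the Lam\'e system with Dirichlet conditions, where the local optimality of the disk also depends on the Poisson ratio.

We then show that a quantitative inequality
\begin{equation}\label{quant}
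\lambda_4(\Omega)\le\lambda_4(\Omega^*)\big(1-c\,\mathcal A(\Omega)^2\big),
\end{equation}
with $\mathcal A$ the Fraenkel asymmetry, survives in two situations. For $-7/20\le\sigma<1$ it holds, with $c=(1-\sigma^2)/256$, for every domain with rotational symmetry of order $n\ge2$, $n\ne3$ (Theorem~\ref{symmetric}). For $-1/4\le\sigma<1$ it holds for every domain of small asymmetry (Theorem~\ref{local}). We do not settle \eqref{conj} for arbitrary domains in the latter range.

Section~\ref{prelim} contains the study of the disk. The counterexample is given in Section~\ref{secfail}. We prove \eqref{quant} in Section~\ref{secquant}, and the optimality of its exponent in Section~\ref{secsharp}. No computer calculation is used.

\section{Preliminaries and notation}\label{prelim}

Throughout the paper $\tau=0$ and
\[
-\tfrac7{20}\le\sigma<1,\qquad \epsilon:=1-\sigma\in(0,1.35].
\]
Domains are bounded and Lipschitz, $B$ is the unit disk, $z=re^{i\theta}$, and $s=r^2$. The Fraenkel asymmetry $\mathcal A(\Omega)$ is the minimum of $|\Omega\triangle B'|/|\Omega|$ over disks $B'$ with $|B'|=|\Omega|$. For complex-valued functions we set
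\[
e(u,v)=(1-\sigma)D^2u:D^2\bar v+\sigma\Delta u\,\Delta\bar v .
\]
We write $e(u)=e(u,u)$, and likewise for other forms. The eigenvalues $\lambda_j(\Omega)$ are the min-max values of $\int_\Omega e(u)/\int_\Omega|u|^2$ on $H^2(\Omega)$. The product $|\Omega|^2\lambda_j(\Omega)$ is scale invariant, so we may always assume $|\Omega|=\pi$. We shall use the identities
\begin{align}
e(u)&=\tfrac{1+\sigma}2|\Delta u|^2+4\epsilon\big(|\partial_z^2u|^2+|\partial_{\bar z}^2u|^2\big),\label{ecomplex}\\
e(ge^{i\ell\theta})&=(g''+\sigma T)^2+(1-\sigma^2)T^2+2\epsilon S^2,\label{epolar}
\end{align}
where $g=g(r)$ is real, $T=g'/r-\ell^2g/r^2$ and $S=\ell(g/r)'$. The polarized form of \eqref{epolar} holds for two different indices $\ell,\ell'$ as well, with the factor $e^{i(\ell-\ell')\theta}$.

On $B$ the problem splits according to the index $\ell\in\mathbb Z$. Let $\Lambda_\ell=\Lambda_{-\ell}$ be the least positive eigenvalue of index $\ell$, and let $E_\ell(g)=\int_0^1e(ge^{i\ell\theta})\,r\,dr$. If $\ell\ge0$ and $g=r^\ell\phi(s)$, then $\int_0^1g^2r\,dr=\frac12\int_0^1s^\ell\phi^2ds$ and
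\begin{equation}\label{energy}
E_\ell(g)=2\epsilon(\ell-1)x_1^2+2(\ell+1)(4-\epsilon)x_2^2+8\int_0^1s^{\ell+2}(\phi'')^2ds,
\end{equation}
where $x_1=\ell\phi(1)+\phi'(1)$ and $x_2=-\phi'(1)$. To see this, split $\phi$ into its tangent line at $s=1$ and a remainder $\chi$. The first part gives a biharmonic function and the second a function in $H_0^2(B)$, so their energies add. By \eqref{ecomplex}, the first contributes the two boundary terms. The second contributes $8\int_0^1s^\ell(s\chi''+(\ell+1)\chi')^2ds$, which is the last term of \eqref{energy} plus the integral of $8(\ell+1)(s^{\ell+1}\chi'^2)'$, and this integral vanishes.

\begin{lem}\label{others}
We have $\Lambda_0>47$, $\Lambda_1>255$, $\Lambda_5>1100$, and $\Lambda_\ell>\min\{47,48\epsilon\}$ for $\ell\ge3$, the bound on $\Lambda_5$ being asserted only for $\epsilon\ge4/3$.
\end{lem}

\begin{proof}
For $\ell\ge2$, Taylor's formula reads
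\begin{equation}\label{taylor}
\phi(s)=\frac{x_1}\ell+\Big(\frac1\ell+1-s\Big)x_2+\int_s^1(\xi-s)\phi''(\xi)\,d\xi .
\end{equation}
We apply the Cauchy--Schwarz inequality with the weights of \eqref{energy} and integrate, obtaining
\[
\frac1{\Lambda_\ell}\le\frac1{4\epsilon\ell^2(\ell^2-1)}+\frac{J_\ell}{4(\ell+1)(4-\epsilon)}+\frac1{16(\ell+1)(\ell+2)(\ell+3)},
\]
where $J_\ell=\int_0^1s^\ell(\frac1\ell+1-s)^2ds$. The right-hand side decreases with $\ell$, and $J_3=7/90$, $J_5=31/1400$. This gives the claims for $\ell\ge3$.

For $\ell=0,1$, the function $\phi$ is orthogonal to the constants in $L^2(s^\ell ds)$, and the boundary terms in \eqref{energy} reduce to $4(2-\epsilon)x_2^2$ and $4(4-\epsilon)x_2^2$ respectively. We argue in the same way, after projecting $1-s$ and $(\xi-s)_+$ orthogonally to the constants. The squared norms of the projections are $\frac1{12}$ and $\frac{\xi^3}3-\frac{\xi^4}4$ for $\ell=0$, and at most $\frac1{36}$ and $\frac{\xi^4}{12}$ for $\ell=1$. Hence
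\[
\frac1{\Lambda_0}\le\frac1{96(2-\epsilon)}+\frac1{192}<\frac1{47},\qquad
\frac1{\Lambda_1}\le\frac1{288(4-\epsilon)}+\frac1{384}<\frac1{255}.\qedhere
\]
\end{proof}

\begin{lem}\label{mode}
The fundamental tone $\Lambda:=\lambda_4(B)$ equals $\Lambda_2$, and $\Lambda<\min\{47,48\epsilon\}$. Its eigenspace is spanned by $U=f(r)e^{2i\theta}$ and $\bar U$, where $f=r^2\phi(s)$ and $\phi(1)=1$. Put
\[
\delta=-2\phi'(1),\qquad d=1-\delta,\qquad\omega=\phi''(1),\qquad\mu=\Lambda/\epsilon .
\]
Then the following statements hold.
\begin{enumerate}[i)]
\item $0<\omega\le\phi''\le0.6\,\delta$ on $[0,1]$.
\item $\dfrac{4\epsilon}{8-\epsilon}\le\delta\le\dfrac{3.084\,\epsilon}{6-0.729\,\epsilon}\le0.831$ and $\mu\le\dfrac{96(4-\delta)}{8+\delta}$.
\item $4\omega=(6-\epsilon)\delta-2\epsilon\ge\frac34\epsilon$.
\item If $\epsilon\ge4/3$, then $\delta\ge0.813$ and $\mu\ge10.6\,(4-\delta)$.
\end{enumerate}
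\end{lem}

\begin{proof}
Let $r^2\phi$ be a real minimizer for $\Lambda_2$. Replacing $x_1,x_2,\phi''$ by their absolute values preserves \eqref{energy}. By \eqref{taylor}, it increases the $L^2$ norm unless these quantities already have a common sign. We may therefore take them nonnegative. Set $I=\int_0^1s^2\phi\,ds$ and $\rho=I^{-1}\int_0^1(1-s)s^2\phi\,ds$. Variation of $x_1$, $x_2$ and $\phi''$ gives
\begin{equation}\label{EL}
\begin{gathered}
8\epsilon x_1=\Lambda_2I,\qquad 24(4-\epsilon)x_2=\Lambda_2I(1+2\rho),\\
\phi''(s)=\frac{\Lambda_2}{16}\int_0^1(1-\xi)\xi^2\phi(s\xi)\,d\xi .
\end{gathered}
\end{equation}
Thus $\phi$ and $\phi''$ are positive and decreasing. In particular, $\Lambda_2$ is simple within the index $2$. Normalize $\phi(1)=1$, so that $x_1=2-\delta/2$, $x_2=\delta/2$ and $0<\delta<4$. Then \eqref{EL} yields
\begin{equation}\label{relations}
\Lambda_2=\frac{4\epsilon(4-\delta)}I,\qquad\delta=\frac{\epsilon(2+4\rho)}{6-\epsilon+\epsilon\rho},\qquad4\omega=\epsilon(4-\delta)\rho .
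\end{equation}
The expression for $\delta$ increases with $\epsilon$ and with $\rho$. Integration by parts gives
\begin{equation}\label{Irho}
I=\frac13+\frac\delta{24}+\frac1{12}\int_0^1s^4\phi''ds,\qquad
\rho=\frac14+\frac1{4I}\int_0^1s^3(1-s)|\phi'|\,ds .
\end{equation}
Hence $\rho\ge\frac14$, $\delta\ge4\epsilon/(8-\epsilon)$, and
\[
\Lambda_2\le\frac{96\epsilon(4-\delta)}{8+\delta}\le\frac{192\epsilon(4-\epsilon)}{16-\epsilon}<\min\{47,48\epsilon\}.
\]
Together with Lemma~\ref{others}, this identifies $\lambda_4(B)$ and its eigenspace.

By \eqref{EL}, $\phi''\le\Lambda\phi(0)/192$. Therefore $\phi(0)\le1+\frac\delta2+\frac{47}{384}\phi(0)$, that is, $\phi(0)\le0.57(2+\delta)$. Since $\epsilon\le8\delta/(4+\delta)$, we find
\[
\phi''\le2.28\,\delta\,\frac{(4-\delta)(2+\delta)}{(4+\delta)(8+\delta)}\le0.6\,\delta,
\]
which proves i). Consequently \eqref{Irho} gives
\begin{equation}\label{enclosure}
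I\le\frac13+0.052\,\delta,\qquad\frac1I\Big(\frac\delta{160}+\frac\omega{240}\Big)\le\rho-\frac14\le\frac{0.21\,\delta}{8+\delta}.
\end{equation}
Starting from $\delta<4$ and using \eqref{enclosure} and \eqref{relations} in turn, we get $\rho\le0.32$, then $\delta\le0.88$, then $\rho\le0.271$. This proves ii), and iii) follows from \eqref{relations}. If $\epsilon\ge4/3$, then $\delta\ge0.8$, $\omega\ge0.264$ and $I\le0.377$. Thus $\rho\ge0.266$, and \eqref{relations} gives iv).
\end{proof}

We next extend $U$ to the whole plane. Write $y=f/r$, $v=y'$ and $w=3y/r-y'$. By \eqref{epolar},
\begin{equation}\label{N}
N(r):=e(U)=(f''-\sigma w)^2+(1-\sigma^2)w^2+8\epsilon v^2 .
\end{equation}
On $[0,1]$ we have $v=\phi+2s\phi'$ and $w=2\phi-2s\phi'$. In particular,
\begin{equation}\label{boundary}
v(1)=d,\qquad w(1)=2+\delta=:w_1,\qquad f''(1)=\sigma w_1,
\end{equation}
the last equality being the identity in Lemma~\ref{mode}~iii).

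\begin{lem}\label{extension}
The function $f$ has a $C^2$ extension to $[0,\infty)$, smooth on $[1,\infty)$, such that
\begin{enumerate}[i)]
\item for $r\le1$, $0\le f\le r$ and $N(r)\ge N(1)+\frac34\epsilon(1-\sigma^2)(1-r^2)$;
\item for $r\ge1$, $f\ge r$, $f'\ge1$ and $N(r)\le N(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
On $[0,1]$, Lemma~\ref{mode} gives $dv/ds=3\phi'+2s\phi''<0$ and $dw/ds=-2s\phi''\le-2s\omega$. Hence $v\ge d>0$ and $w\ge w_1+\omega(1-r^2)$. This proves i), by \eqref{N} and \eqref{boundary}. For ii) it suffices to find an extension with $v>0$ and $N\le N(1)$.

If $\sigma\ge0$, we extend $f$ by solving $f''=\sigma w$, that is,
\[
rv'=-2v+\sigma w,\qquad rw'=4v-(1+\sigma)w .
\]
In the variable $\log r$ this system has constant coefficients and nonnegative off-diagonal entries, so it preserves the positive quadrant. Applying this fact to $(v,w)$ and to $(-rv',-rw')$, we see that $v$ and $w$ are positive and nonincreasing.

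If $\sigma<0$, we set $v=dr^{-p}$ with $p=2-\sigma w_1/d$, which makes $f$ of class $C^2$. Since $d\ge0.169$ and $w_1\le3$, we have $2<p<8.3$. Moreover $(rw)'=(2+p)d\,r^{-p}$, and $(2+p)d=w_1+w'(1)\le w_1$. Put $x=1-r^{-p}$. This is a concave function of $r$, and $x\le p(1-1/r)$. Therefore
\[
\frac{w_1}r\le w\le w_1\Big(1-\frac1r\int_1^r(1-\xi^{-p})\,d\xi\Big)\le w_1\Big(1-\frac{x^2}{2p}\Big).
\]
As $f''=\sigma w_1r^{-p}$, it follows that $|f''-\sigma w|\le|\sigma|\min\{w,w_1x\}$. If $w^2\le(1-\sigma^2)w_1^2$, then $N\le w^2+8\epsilon d^2\le N(1)$. Otherwise $w\ge0.9\,w_1$, and
\[
N(1)-N(r)\ge w_1^2x^2\Big(\frac{1.9(1-\sigma^2)}{2p}+\frac{8\epsilon d^2}{w_1^2}-\sigma^2\Big).
\]
The bracket is at least $0.1+0.025-0.1225>0$.
\end{proof}

Finally, we set
\[
H(u,u_1)=\Lambda u\bar u_1-e(u,u_1),\qquad Q_\Omega=\int_\Omega H,\qquad h(r)=H(U)=\Lambda f^2-N .
\]
Thus $Q_B(U,\cdot)=0$. Since $f''-\sigma w$ vanishes at $r=1$, the function $h$ is of class $C^1$ there. By Lemma~\ref{extension}, $h-h(1)$ has the sign of $r-1$, and
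\begin{equation}\label{hbounds}
|h-h(1)|\ge\Lambda|f^2-1|\ge\Lambda|r^2-1|,\qquad h'(1)\ge2\Lambda(1+d)>2\Lambda .
\end{equation}

\section{Failure of the isoperimetric inequality}\label{secfail}

For small $t$, consider the domains
\[
\Omega_t^n=\{re^{i\theta}:r^2<1+2t\cos n\theta\}.
\]
They are convex, have analytic boundary, and have area $\pi$.

\begin{thm}\label{failure}
Let $-7/20\le\sigma\le-1/3$. There exists $c>0$ such that
\[
\lambda_4(\Omega_t^3)\ge\lambda_4(B)+ct^2
\]
for all sufficiently small $t$. In particular, \eqref{conj} is false.
\end{thm}

The proof rests on a computation of the second variation. Put $a=(1-\sigma^2)w_1$ and $b=4\epsilon d$. By \eqref{epolar} and \eqref{boundary}, on $\partial B$ we have $H(U,ge^{i\ell\theta})=C_\ell(g)e^{i(2-\ell)\theta}$, where
\begin{equation}\label{coupling}
C_\ell(g)=\Lambda g(1)+a\big(g'(1)-\ell^2g(1)\big)-\ell b\big(g'(1)-g(1)\big).
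\end{equation}
For $\ell\ne\pm2$ the form $q_\ell(g)=\Lambda\int_0^1g^2r\,dr-E_\ell(g)$ is invertible. We define $G_\ell$ and $L_\ell$ by
\[
q_\ell(G_\ell,\cdot)=C_\ell,\qquad L_\ell=C_\ell(G_\ell).
\]
Note that $G_\ell e^{i\ell\theta}$ solves $\Delta^2u=\Lambda u$ in $B$. It is thus given by Bessel functions and extends smoothly to the plane.

\begin{lem}\label{variation}
For $n\in\{3,5\}$, as $t\to0$,
\[
\lambda_4(\Omega_t^n)=\Lambda-\frac{\pi t^2}{2\|U\|^2_{L^2(B)}}\big(h'(1)-L_{2-n}-L_{2+n}\big)+O(t^3).
\]
\end{lem}

\begin{proof}
In this proof we extend $U$ analytically, which does not change $h'(1)$. Let $\Phi_t(z)=z\sqrt{1+2t\zeta(r)\cos n\theta}$, where $\zeta$ is smooth, vanishes near $0$ and equals $1$ near $1$. Pulling back by $\Phi_t:B\to\Omega_t^n$ gives an analytic family of eigenvalue problems on $H^2(B)$. It preserves the subspace of indices $\ell\equiv2\pmod n$, on which $\Lambda$ is simple. By perturbation theory \cite[Chapter VII]{kato}, there is an analytic eigenvalue $\lambda(t)$, with $\lambda(0)=\Lambda$, whose pulled-back eigenfunction lies in this subspace and is $W_t=U+O(t)$ in $H^2(B)$. The conjugate of $W_t$ is an independent eigenfunction. Since $\Lambda$ is a double eigenvalue, $\lambda_4(\Omega_t^n)=\lambda_5(\Omega_t^n)=\lambda(t)$.

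Let $V=-\frac12\sum_{\ell=2\pm n}G_\ell e^{i\ell\theta}$ and $u_t=U+tV$. For all $\varphi\in C^\infty(\overline B)$ we have
\[
Q_B(V,\varphi)+\int_{\partial B}H(U,\varphi)\cos n\theta\,d\theta=0 .
\]
Together with $Q_B(U,\cdot)=0$, this says that the functional $\varphi\mapsto Q_{\Omega_t^n}(u_t,\varphi\circ\Phi_t^{-1})$ vanishes at $t=0$ along with its first derivative. It depends smoothly on $t$ in the dual of $H^2(B)$, so its norm is $O(t^2)$. Evaluating it at $W_t=u_t\circ\Phi_t+O(t)$, we get
\[
(\Lambda-\lambda(t))\big(\|U\|_{L^2(B)}^2+O(t)\big)=Q_{\Omega_t^n}(u_t)+O(t^3).
\]
Put $L=L_{2-n}+L_{2+n}$. Up to $O(t^3)$, the three terms of $Q_{\Omega_t^n}(u_t)$ are
\[
Q_{\Omega_t^n}(U)=\tfrac\pi2h'(1)t^2,\qquad2t\,{\rm Re}\,Q_{\Omega_t^n}(U,V)=-\pi Lt^2,\qquad t^2Q_{\Omega_t^n}(V)=\tfrac\pi2Lt^2 .
\]
Adding them concludes the proof.
\end{proof}

We therefore need the sign of
\[
\mathfrak m(\sigma):=h'(1)-L_{-1}-L_5 .
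\]
Translations couple $U$ to the indices $1$ and $3$, while the threefold perturbation couples it to $-1$ and $5$. Since $q_1=q_{-1}$, translation invariance evaluates the largest term of $\mathfrak m$ exactly.

\begin{lem}\label{formula}
Let $k_\pm=(2-\epsilon)(2+\delta)\pm4d$. There are $\vartheta_\ell\in[1,(1-\Lambda/\Lambda_\ell)^{-1}]$, $\ell=1,5$, such that
\[
\mathfrak m(\sigma)/\epsilon=-\mu\delta+T_1+T_2+\vartheta_1T_3+\vartheta_5(T_4+T_5),
\]
where
\begin{gather*}
T_1=(2-\epsilon)(2+\delta)\big((12-\epsilon)\delta-2\epsilon\big),\qquad T_2=d\big(56\epsilon-(48-28\epsilon)\delta\big),\\
T_3=\frac{64\epsilon d^2}{4-\epsilon},\qquad T_4=\frac{(20k_+-\mu)^2}{200},\qquad T_5=\frac{\epsilon(30k_--\mu)^2}{300(4-\epsilon)}.
\end{gather*}
\end{lem}

\begin{proof}
We have $2\partial_zU=g_1e^{i\theta}$ and $2\partial_{\bar z}U=g_3e^{3i\theta}$, with $g_1=f'+2f/r$ and $g_3=f'-2f/r$. Consider the identity
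\[
\partial_zH(U,\varphi)=H(\partial_zU,\varphi)+H(U,\partial_{\bar z}\varphi).
\]
Integrating it over $B$ with $\varphi=ge^{i\theta}$ gives $C_1(g)=q_1(g_1,g)$, so $G_1=g_1$. Evaluating it on $\partial B$ with $\varphi=U$ gives
\begin{equation}\label{hprime}
h'(1)=L_1+C_3(g_3).
\end{equation}
By \eqref{boundary}, $g_3(1)=-\delta$ and $g_3'(1)=(3-\epsilon)\delta-2\epsilon$. Thus
\begin{equation}\label{C3}
C_3(g_3)=-\Lambda\delta+a\big((12-\epsilon)\delta-2\epsilon\big)-3b\big((4-\epsilon)\delta-2\epsilon\big).
\end{equation}

Let $\beta(g)=g'(1)-g(1)$. Then $C_{-1}=C_1+2b\beta$ and $\beta(g_1)=-\epsilon w_1$. The functional $\beta$ vanishes at the rigid motion $g=r$. On the orthogonal complement of this function, $(1-\Lambda/\Lambda_1)E_1\le-q_1\le E_1$. Moreover, $\beta=-2x_2$ in the notation of \eqref{energy}, so $\sup\beta^2/E_1=1/(4-\epsilon)$. It follows that
\begin{equation}\label{Lminus}
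L_{-1}=L_1-4b\epsilon w_1-\vartheta_1\frac{4b^2}{4-\epsilon}.
\end{equation}
Similarly, $(1-\Lambda/\Lambda_5)E_5\le-q_5\le E_5$, and \eqref{coupling} can be written as
\[
5C_5=\big(\Lambda-20(a+b)\big)x_1+\big(\Lambda-30(a-b)\big)x_2 .
\]
By \eqref{energy}, $-L_5=\vartheta_5\sup C_5^2/E_5=\epsilon\vartheta_5(T_4+T_5)$. We conclude by combining this with \eqref{hprime}--\eqref{Lminus}.
\end{proof}

\begin{lem}\label{sign}
We have $\mathfrak m(\sigma)<0$ for $-7/20\le\sigma\le-1/3$, and $\mathfrak m(\sigma)>0$ for $-1/4\le\sigma<1$.
\end{lem}

\begin{proof}
Suppose first that $4/3\le\epsilon\le1.35$. By Lemmas~\ref{others} and \ref{mode},
\[
0.813\le\delta\le0.831,\qquad33.5\le\mu\le34.8,\qquad\vartheta_1\le1.23,\qquad\vartheta_5\le1.045 .
\]
Since $T_1$ decreases with $\epsilon$,
\[
\mu\delta-T_1\ge10.6\,\delta(4-\delta)-\tfrac{16}9(2+\delta)(4\delta-1)\ge16.2,
\]
where by concavity it is enough to check the two endpoint values of $\delta$. Next,
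\[
T_2\le0.187\,(75.6-10.2\cdot0.813)\le12.59,\qquad\vartheta_1T_3\le1.23\cdot1.141\le1.41 .
\]
Finally, $2.5\le k_+\le2.624$ and $1.08\le k_-\le1.22$, whence $T_4\le1.802$ and $T_5\le0.017$. Altogether,
\[
\mathfrak m(\sigma)/\epsilon\le-16.2+12.59+1.41+1.91<0 .
\]

Suppose now that $\epsilon\le5/4$. Lemma~\ref{mode} gives $\epsilon\ge1.6\,\delta$, $d\ge0.24$ and $\mu\le48-16\delta=32+16d$. It also gives $(12-\epsilon)\delta-2\epsilon=6\delta+4\omega\ge7\delta$. Moreover, $k_+\ge2.25+3.25d$. Hence
\begin{gather*}
T_1\ge5.25(3-d)\,\delta,\qquad T_2\ge d(86.4-44.8d)\,\delta,\\
T_3\ge25.6\,d^2\delta,\qquad T_4\ge\frac{(13+49d)^2}{200}\,\delta .
\end{gather*}
Therefore $\mathfrak m(\sigma)/(\epsilon\delta)\ge-15.5+71.5d-7.2d^2$, which is positive for $0.24\le d\le1$.
\end{proof}

Theorem~\ref{failure} follows from Lemma~\ref{variation} with $n=3$ and Lemma~\ref{sign}.

\begin{rmk}
The eigenvalues of \eqref{pde} depend continuously on $\tau$. For $\sigma$ as in Theorem~\ref{failure} and all small $\tau>0$, the disk therefore does not maximize $\lambda_4$ among convex domains of area $\pi$. There is no conflict with \cite{chasman2}, where the relevant eigenvalue is $\lambda_2$.
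\end{rmk}

\section{Quantitative isoperimetric inequalities}\label{secquant}

From now on $U$ is extended as in Lemma~\ref{extension}. We first show that three is the only order of symmetry that a counterexample can have. Using symmetry to obtain orthogonality in Weinberger's argument is a classical device, see e.g.\ \cite{ab93}, and we extract the remainder term as in \cite{bp,bcp}.

\begin{thm}\label{symmetric}
Let $-7/20\le\sigma<1$. If $\Omega$ is invariant under a rotation of angle $2\pi/n$, with $n\ge2$ and $n\ne3$, then
\[
\lambda_4(\Omega)\le\lambda_4(\Omega^*)\Big(1-\frac{1-\sigma^2}{256}\,\mathcal A(\Omega)^2\Big).
\]
\end{thm}

For $n=2$ the function $U$ need not have mean zero on $\Omega$. The next lemma shows that this causes no loss.

\begin{lem}\label{mass}
If $|\Omega|=\pi$, then $\int_\Omega|U-\gamma|^2\ge\int_B|U|^2$ for every $\gamma\in\mathbb C$.
\end{lem}

\begin{proof}
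Let $F(\zeta)=|\zeta-\gamma|^2-1$, with positive and negative parts $F_\pm\ge0$. Then
\begin{equation}\label{bath}
\int_\Omega F(U)\ge\int_BF(U)-\int_BF_+(U)-\int_{\mathbb C\setminus B}F_-(U).
\end{equation}
The circular means of the convex function $F_+$ increase with the radius, and $0\le f\le r$ in $B$. Hence $\int_BF_+(U)\le\int_BF_+(z)$. Outside $B$ we have $r\,dr\le f\,df$, so $\int_{\mathbb C\setminus B}F_-(U)\le\int_{\mathbb C\setminus B}F_-(z)$. The two integrals subtracted in \eqref{bath} thus add up to at most
\[
\int_BF(z)+\int_{\mathbb C}F_-(z)=\Big(\pi|\gamma|^2-\frac\pi2\Big)+\frac\pi2=\pi|\gamma|^2 .
\]
Since $\int_BF(U)=\int_B|U|^2+\pi|\gamma|^2-\pi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetric}]
Assume that $|\Omega|=\pi$ and that the center of rotation is the origin. The functions $z$, $U\bar z$ and $Uz$ have indices $1$, $1$ and $3$, so their integrals over $\Omega$ vanish. If $\gamma$ is the mean of $U$ on $\Omega$, then $U-\gamma$ is orthogonal to all affine functions. By Lemma~\ref{mass},
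\[
\frac{\lambda_4(\Omega)}\Lambda\le\frac{\int_\Omega N}{\Lambda\int_B|U|^2}=\frac{\int_\Omega N}{\int_BN}.
\]
Comparing $B\setminus\Omega$ with an annulus of the same area adjacent to $\partial B$, we have
\begin{equation}\label{annulus}
\int_{B\setminus\Omega}(1-r^2)\ge\frac{|B\setminus\Omega|^2}{2\pi}=\frac{|\Omega\triangle B|^2}{8\pi}\ge\frac\pi8\,\mathcal A(\Omega)^2 .
\end{equation}
Hence Lemma~\ref{extension} gives $\int_BN-\int_\Omega N\ge\frac{3\pi}{32}\epsilon(1-\sigma^2)\mathcal A(\Omega)^2$. It remains to note that $\int_BN=\Lambda\int_Bf^2\le24\pi\epsilon$.
\end{proof}

We now drop the symmetry assumption. The next proof is a second order analysis in the spirit of Fuglede \cite{fuglede}. It is carried out on characteristic functions, so the domains may have holes and long tentacles.

\begin{thm}\label{local}
Let $-1/4\le\sigma<1$ or, more generally, let $\sigma\in[-7/20,1)$ satisfy $\mathfrak m(\sigma)>0$. There exist $c,\alpha_0>0$, depending only on $\sigma$, such that \eqref{quant} holds for every domain with $\mathcal A(\Omega)\le\alpha_0$.
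\end{thm}

\begin{proof}
All constants depend only on $\sigma$. We construct a four-dimensional space on which $Q_\Omega$ is positive. Consider the functions
\[
1,\qquad z,\qquad\bar z,\qquad(G_{-1}-4r)e^{-i\theta},\qquad G_5e^{5i\theta},
\]
omitting either of the last two if it vanishes. Multiply them by a smooth, compactly supported radial cutoff equal to $1$ for $r\le2$. Call the results $V_j=p_j(r)e^{i\ell_j\theta}$, $0\le j\le4$.

Since $q_{-1}(G_{-1},r)=\Lambda=4q_{-1}(r)$, the $V_j$ are mutually $Q_B$-orthogonal. The form $Q_B$ is positive at $V_0,V_1,V_2$, and negative at $V_3,V_4$ because $\Lambda<\Lambda_1,\Lambda_5$. The numbers $K_j=C_{\ell_j}(p_j)^2/q_{\ell_j}(p_j)$ satisfy
\[
K_0=2\Lambda,\qquad K_2+K_3+K_4=L_{-1}+L_5 .
\]
By \eqref{hbounds} and $\mathfrak m(\sigma)>0$, we can fix $\kappa\in(0,1)$ such that both quantities are at most $\kappa^2h'(1)$.

\emph{Choice of the origin.} Assume $|\Omega|=\pi$ and $|\Omega\triangle B|=\pi\mathcal A(\Omega)$. The function $H(U,V_1)$ is bounded, and equals $\Lambda rfe^{i\theta}$ for $r\le2$. Hence, for small $\zeta\in\mathbb C$,
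\[
Q_{\Omega-\zeta}(U,V_1)=-\pi\Lambda\zeta+O\big(|\zeta|^2+\mathcal A(\Omega)\big).
\]
If $\alpha_0$ is small, Brouwer's theorem gives a zero with $|\zeta|\le C\mathcal A(\Omega)$. After translating $\Omega$ we thus have
\[
Q_\Omega(U,V_1)=0,\qquad\pi\mathcal A(\Omega)\le\alpha:=|\Omega\triangle B|\le C\mathcal A(\Omega).
\]
We may assume $\alpha>0$.

\emph{The gain.} Let $\eta=\chi_\Omega-\chi_B$. By \eqref{hbounds} and \eqref{annulus},
\begin{equation}\label{D}
D:=Q_\Omega(U)=\int|\eta|\,|h-h(1)|\ge\Lambda\int|\eta|\,|r^2-1|\ge\frac{\Lambda\alpha^2}{8\pi}.
\end{equation}
Also $\int_\Omega|U|^2\le\pi+D/\Lambda$. Fix a small open interval $J\ni1$ on which $|h-h(1)|\ge\frac\kappa2h'(1)|r^2-1|$, and set
\[
\psi(\theta)=\int_J\eta(re^{i\theta})\,r\,dr,\qquad\psi_k=\frac1{2\pi}\int_0^{2\pi}\psi e^{ik\theta}d\theta .
\]
Since $|\eta|\le1$, on each ray we have $\int_J|\eta|\,|r^2-1|\,r\,dr\ge\psi^2$. As $\psi$ is real, Bessel's inequality gives
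\begin{equation}\label{gain}
D\ge2\pi\kappa h'(1)\big(|\psi_2|^2+|\psi_3|^2\big).
\end{equation}

\emph{The loss.} Each $H(U,V_j)$ is bounded, and is Lipschitz near $\partial B$. It therefore differs from $\chi_J(r)C_{\ell_j}(p_j)e^{i(2-\ell_j)\theta}$ by at most $C|r^2-1|$. Using $Q_B(U,V_j)=0$ and \eqref{D}, we obtain
\[
Q_\Omega(U,V_j)=\int\eta\,H(U,V_j)=2\pi C_{\ell_j}(p_j)\psi_{2-\ell_j}+O(D).
\]
Here $Q_\Omega(U,V_j)$ and $\psi_{2-\ell_j}$ are both $O(\alpha)$. Moreover, $Q_\Omega=Q_B+O(\alpha)$ on the span of the $V_j$. Hence there are coefficients $\gamma_j=O(\alpha)$ such that $\widetilde U=U-\sum_j\gamma_jV_j$ is $Q_\Omega$-orthogonal to every $V_j$, and
\begin{align*}
Q_\Omega(\widetilde U)&=D-\sum_{j\ne1}\frac{|Q_\Omega(U,V_j)|^2}{Q_B(V_j)}+O(\alpha^3)\\
&=D-2\pi\big(K_0|\psi_2|^2+(K_2+K_3+K_4)|\psi_3|^2\big)+O(\alpha D).
\end{align*}
By \eqref{gain} and the choice of $\kappa$, this is at least $(1-\kappa-C\alpha)D$.

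\emph{Conclusion.} Let $u=\gamma\widetilde U+V$, with $\gamma\in\mathbb C$ and $V\in{\rm span}\{V_0,V_1,V_2\}$. For $\alpha_0$ small,
\[
Q_\Omega(u)\ge c\big(D|\gamma|^2+\|V\|_{L^2(B)}^2\big),\qquad\int_\Omega|u|^2\le C\big((1+D)|\gamma|^2+\|V\|_{L^2(B)}^2\big).
\]
By \eqref{D}, $Q_\Omega(u)\ge c'\alpha^2\int_\Omega|u|^2$ on this four-dimensional subspace of $H^2(\Omega)$. The min-max principle yields $\lambda_4(\Omega)\le\Lambda-c'\alpha^2$.
\end{proof}

\begin{rmk}
Lemma~\ref{variation} and Theorem~\ref{local} show that, for $-7/20\le\sigma<1$, the disk is a local maximizer if $\mathfrak m(\sigma)>0$ and is not if $\mathfrak m(\sigma)<0$. By Lemma~\ref{sign}, every change of sign lies in $(-1/3,-1/4)$. We have not proved that there is only one.
\end{rmk}

\section{Sharpness of the quantitative inequalities}\label{secsharp}

\begin{thm}
Let $-7/20\le\sigma<1$. There exist $c,C>0$ such that, for all sufficiently small $t$,
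\[
c|t|\le\mathcal A(\Omega_t^5)\le C|t|,\qquad ct^2\le\lambda_4(B)-\lambda_4(\Omega_t^5)\le Ct^2 .
\]
Hence the exponent $2$ cannot be lowered in Theorem~\ref{symmetric} or in Theorem~\ref{local}.
\end{thm}

\begin{proof}
We have $|\Omega_t^5\triangle B|=4|t|$. This gives the upper bound on the asymmetry, and shows that an optimal disk $B+\zeta$ has $\zeta=O(t)$. Then
\[
|\Omega_t^5\triangle(B+\zeta)|=\int_0^{2\pi}\big|t\cos5\theta-{\rm Re}(\zeta e^{-i\theta})\big|\,d\theta+O(t^2)\ge\pi|t|+O(t^2),
\]
as one sees by testing against $\cos5\theta$. The lower bound on the deficit now follows from Theorem~\ref{symmetric}, and the upper bound from Lemma~\ref{variation}.
\end{proof}

\end{document}
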